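# A short proof of the Eichmann–Schlierf convergence theorem for the Willmore flow of surfaces of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichmann and Schlierf proved independently that the Willmore flow of a surface of revolution with Dirichlet data exists for all time and converges, provided the initial energy is at most a threshold determined by the boundary data. Both proofs bound the hyperbolic length of the profile curves by contradiction, using compactness theorems from geometric measure theory. We replace these arguments by an explicit length inequality for a single curve, proved in three short steps of one-variable calculus.

## 1. Introduction

### The theorem

Let $\mathbb H=\{z=x+iy:y>0\}$ carry the hyperbolic metric $|dz|^2/y^2$, and let $\partial\mathbb H=\mathbb R\cup\{\infty\}$. For a regular curve $\gamma$ in $\mathbb H$, write $L(\gamma)$ for its hyperbolic length, $\kappa$ for its geodesic curvature, and
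$$E(\gamma)=\int_\gamma\kappa^2\,ds$$
for its elastic energy. Rotating $\gamma$ about the $x$-axis gives an immersed surface $f_\gamma$ with Willmore energy $W(\gamma)=\int H^2\,d\mu$, where $H$ is the average of the principal curvatures. The *Dirichlet Willmore flow* is
$$\partial_tf=-\bigl(\Delta H+2H(H^2-K)\bigr)N,$$
with the position and the conormal held fixed along the boundary.

Eichmann's threshold is defined as follows. Extend $\gamma:[0,1]\to\mathbb H$ beyond each endpoint by the tangent geodesic ray. We call these two rays the *caps*. The *closed Willmore energy* $W_{\rm cl}(\gamma)$ is the Willmore energy of $\gamma$ and its caps, plus $4\pi$ times the density at infinity of the resulting surface. All unbounded ends in this paper are planar or catenoidal, so this density is the number of such ends.

For $\xi\in\partial\mathbb H$, let $c^\xi_-$ and $c^\xi_+$ be the arcs that

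- start at the initial and the final point of $\gamma$ respectively, tangent to $\gamma$ and pointing into it,
- tend to $\xi$, and
- are each part of a geodesic or of an image of the catenary $y=\cosh x$ under an isometry of $\mathbb H$.

Put $c^\xi=c^\xi_-\cup c^\xi_+$, and define $W_{\rm cl}(c^\xi)$ using the same caps. It depends only on $\xi$ and the boundary data.

As Section 3 shows, these arcs exist and are unique unless $\xi$ is the ideal endpoint of a cap. We omit these at most two points from the infimum below. Including them, under any convention, could only make the hypothesis more restrictive.

**Theorem 1** (Eichmann [E, Theorem 1.1]; Schlierf [S2, Theorem 1.3]). *Let $\gamma_0:[0,1]\to\mathbb H$ be a smooth regular curve with*
$$W_{\rm cl}(\gamma_0)\le\inf_{\xi}W_{\rm cl}(c^\xi).\tag{1}$$
*Then the Dirichlet Willmore flow starting at $f_{\gamma_0}$ is rotationally symmetric and exists for all time. As $t\to\infty$ it converges smoothly, up to reparametrization, to a Willmore immersion.*

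### Previous proofs

Both known proofs start from an earlier continuation criterion of Schlierf, and so does ours. As in [E] and [S2], the notion of solution and local well-posedness are taken from [S1, Appendix C]. The maximal solution has the form $f_{\gamma_t}$, $0\le t<T$, and satisfies
$$\frac{d}{dt}W(\gamma_t)=-\int|\partial_tf|^2\,d\mu.\tag{2}$$

**Continuation criterion** ([S1, Theorems 3.14 and 4.5]). *If $\sup_{t<T}L(\gamma_t)<\infty$, then $T=\infty$ and the flow converges smoothly, up to reparametrization, to a Willmore immersion.*

The criterion involves no energy threshold. The content of Theorem 1 is that (1) forces the length to stay bounded. Schlierf [S1] first obtained such a bound under the more restrictive assumption $E(\gamma_0)\le8$. Under (1), two arguments are known.

- Eichmann [E] extracts a singular limit curve, using the compactness and lower semicontinuity theory of Choksi and Veneroni [CV] and an area estimate of Simon. He bounds its energy from below by solving a singular minimization problem. The minimizers are identified through the Langer–Singer classification of elasticae [LS].
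- Schlierf [S2] proves a diameter bound, passes to a varifold limit, and finds a point of density two on the axis. This contradicts Simon's Li–Yau inequality with boundary. He also shows that his threshold is equivalent to (1).

Recently, Blatt and Schlierf [BS] treated genus-zero surfaces without symmetry. Their energy condition is more restrictive, and they guarantee convergence only if in addition $W\le4\pi$. Their result therefore does not contain Theorem 1.

### What is new

For $\xi\in\partial\mathbb H$ define the height function $h_\xi$ (a Busemann function, up to sign) by
$$h_\infty(z)=\log y,\qquad h_\xi(z)=\log\frac{y}{|z-\xi|^2}\quad(\xi\in\mathbb R).$$
For $\gamma:[0,L]\to\mathbb H$ parametrized by hyperbolic arclength, put
$$a_\xi=(h_\xi\circ\gamma)',\qquad E_*=16+4\inf_{\xi\in\partial\mathbb H}\bigl(a_\xi(L)-a_\xi(0)\bigr).$$
The number $E_*$ depends only on the endpoints of $\gamma$ and its tangent directions there.

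**Theorem 2.** *Let $\gamma$ be a regular $C^2$ curve in $\mathbb H$ whose endpoints are at hyperbolic distance $d$. If $E(\gamma)<E_*$, then*
$$L(\gamma)\le 8d+\frac{2560}{E_*-E(\gamma)}.$$

We prove this in Section 2. In Section 3 we check directly that (1) says $E(\gamma_0)\le E_*$, and Theorem 1 follows in Section 4.

The new contributions are Theorem 2 and the resulting proof of Theorem 1. The facts about the flow stated above, which both earlier proofs also use, are the only results we quote. We need no weak limits, minimization, monotonicity formula or classification of elasticae. Unlike the earlier length bounds, ours is explicit.

## 2. Proof of the length inequality

Parametrize $\gamma=x+iy$ by hyperbolic arclength and write $\gamma'=ye^{i\theta}$. Then $a_\infty=\sin\theta$ and $\kappa=\theta'+\cos\theta$. Expanding the square gives
$$\kappa^2=(\theta'-\cos\theta)^2+4(\sin\theta)'=\theta'^2+\cos^2\theta+2(\sin\theta)'.\tag{3}$$

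**Lemma 3.** *For every $\xi\in\partial\mathbb H$ we have $|a_\xi|\le1$ and*
$$\text{(a)}\ \ a_\xi'\le\frac{\kappa^2}{4},\qquad \text{(b)}\ \int_0^L(1-a_\xi^2)\,ds\le E(\gamma)+4,\qquad \text{(c)}\ \ \Bigl|\int_0^La_\xi\,ds\Bigr|\le d.$$
*Moreover, $a_\xi(s)=1$ if $\xi$ is the forward endpoint of the geodesic tangent to $\gamma$ at $s$, and $a_\xi(s)=-1$ if $\xi$ is its backward endpoint.*

*Proof.* For $\xi\in\mathbb R$, the isometry $\Phi_\xi(z)=-1/(z-\xi)$ sends $\xi$ to $\infty$, and $h_\xi=h_\infty\circ\Phi_\xi$. So we may assume $\xi=\infty$, in which case $a_\xi=\sin\theta$. Now (a) and (b) follow from the two expressions in (3), and (c) holds because $\log y$ is $1$-Lipschitz on $\mathbb H$. The last assertion holds because the geodesics with an endpoint at $\infty$ are the vertical lines. ∎

The first identity in (3) is the classical one behind the Bryant–Griffiths formula [BG]. For $\xi=\infty$, estimates like (a) and (b) are used in [EG, Lemma 4.2] and [S1, §2.1] below the threshold $8$. We reach $E_*$ by switching between two ideal points along the curve. The choice of these points in Step 1 is a familiar device for arcs of small curvature; see for example [LLX, Lemma 2.16].

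*Proof of Theorem 2.* Write $E=E(\gamma)$ and $\delta=E_*-E>0$. Taking $\xi$ with $a_\xi(0)=1$ shows that $E_*\le16$. Hence $E<16$.

**Step 1: choose two ideal points.** Divide $[0,L]$ into four equal intervals. One of them, $[p,q]$, satisfies $\int_p^q\kappa^2\,ds\le4$. Choose $\xi,\eta\in\partial\mathbb H$ with $a_\xi(q)=1$ and $a_\eta(p)=-1$, and set
$$a=a_\xi,\qquad b=a_\eta,\qquad v=a-b.$$
For $r\in[p,q]$, (a) gives
$$2-v(r)=\bigl(b(r)-b(p)\bigr)+\bigl(a(q)-a(r)\bigr)\le\frac14\int_p^q\kappa^2\,ds\le1.$$
Thus $v\ge1$ on $[p,q]$, and so
$$\frac L4\le\int_0^L|v|\,ds.\tag{4}$$

**Step 2: bound the oscillation of $v$.** Let $0\le r\le s\le L$. Apply (a) to $a$ on $[0,r]$, to $b$ on $[r,s]$, and to $a$ again on $[s,L]$:
$$\begin{aligned}
\frac E4&\ge\bigl(a(r)-a(0)\bigr)+\bigl(b(s)-b(r)\bigr)+\bigl(a(L)-a(s)\bigr)\\
&=a(L)-a(0)+v(r)-v(s)\\
&\ge\frac{E_*}4-4+v(r)-v(s).
\end{aligned}$$
So $v(r)-v(s)\le4-\delta/4$. The same argument with $a$ and $b$ exchanged gives $v(s)-v(r)\le4-\delta/4$. Therefore
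$$\max v+\max(-v)\le4-\frac\delta4.$$
After exchanging $a$ and $b$ if necessary, which does not affect (4), we have
$$v\le2-\frac\delta8\quad\text{on }[0,L].\tag{5}$$

**Step 3: integrate.** Since $|a|,|b|\le1$,
$$(1-a^2)+(1-b^2)-v(2-v)=2(1-a)(1+b)\ge0.$$
Together with (5), this shows that $v_+=\max(v,0)$ satisfies
$$\frac\delta8\,v_+\le(1-a^2)+(1-b^2).$$
By (b), the integral of the right side is at most $2(E+4)\le40$. Hence $\int_0^L v_+\,ds\le320/\delta$. Finally, (4) and (c) give
$$\frac L4\le\int_0^L|v|\,ds=2\int_0^Lv_+\,ds-\int_0^Lv\,ds\le\frac{640}\delta+2d.\qquad∎$$

## 3. The threshold

**Lemma 4.** *For every smooth regular curve $\gamma:[0,1]\to\mathbb H$,*
$$W_{\rm cl}(\gamma)=\frac\pi2E(\gamma)+4\pi,\qquad\inf_\xi W_{\rm cl}(c^\xi)=\frac\pi2E_*+4\pi.$$

*Proof.* We parametrize all curves by hyperbolic arclength and put $\Phi_\infty=\mathrm{id}$.

*The comparison arcs.* Both ends of the catenary tend to $\infty$, and the isometries fixing $\infty$ are Euclidean similarities. So $\Phi_\xi\circ c^\xi_\pm$ is either an upward vertical ray or a catenary arc
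$$w(s)=x_0+\lambda(\varepsilon s+i\cosh s),\qquad s\ge s_0,$$
with $x_0,s_0\in\mathbb R$, $\lambda>0$ and $\varepsilon\in\{1,-1\}$. On this arc $\sin\theta=\tanh s$ and $\cos\theta=\varepsilon/\cosh s$.

Exactly one of these curves starts from a given point in a given direction, unless that direction is straight down. Indeed, a nonvertical direction determines $\varepsilon$ and $s_0$, and the point then determines $\lambda$ and $x_0$. The excluded direction occurs exactly when $\xi$ is the ideal endpoint of the adjacent cap.

On all these curves $\theta'=\cos\theta$ and $\sin\theta\to1$. By (3), $\kappa^2=4(\sin\theta)'$ along them. The initial value of $\sin\theta$ is $a_\xi(0)$ for $\Phi_\xi\circ c_-^\xi$ and $-a_\xi(L)$ for $\Phi_\xi\circ c_+^\xi$. Hence
$$E(c^\xi_-)=4\bigl(1-a_\xi(0)\bigr),\qquad E(c^\xi_+)=4\bigl(1+a_\xi(L)\bigr).\tag{6}$$

*From $E$ to $W_{\rm cl}$.* The surface generated by an arc has principal curvatures $\theta'/y$ and $-\cos\theta/y$, and area element $2\pi y^2\,ds$. So (3) gives the Bryant–Griffiths formula
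$$W=\frac\pi2\int(\theta'-\cos\theta)^2\,ds=\frac\pi2E-2\pi\,[\sin\theta]_{\rm start}^{\rm end}.\tag{7}$$
Apply it to $\gamma$ with its two caps, and to each of $c^\xi_\pm$ with its cap. The caps have $E=0$, and the boundary terms cancel at the junctions. Each ideal end, oriented outwards, contributes $2\pi$ to $W_{\rm cl}$:

- At an end tending to $\infty$, we have $\sin\theta\to1$. The boundary term is $-2\pi$, and the density term adds $4\pi$.
- An end tending to $\zeta\in\mathbb R$ has the form $z=\zeta-1/w$, with $w$ a vertical ray or catenary arc as above. The directions of $w$ and $w'$ both tend to $i$, so the direction of $z'=w'/w^2$ tends to $-i$. The boundary term is $2\pi$, and there is no density term.

With the caps attached, $\gamma$ has two ideal ends and $c^\xi$ has four. This gives the first formula of the lemma and, by (6),
$$W_{\rm cl}(c^\xi)=\frac\pi2\bigl(E(c_-^\xi)+E(c_+^\xi)\bigr)+8\pi=\frac\pi2\Bigl(16+4\bigl(a_\xi(L)-a_\xi(0)\bigr)\Bigr)+4\pi.$$
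It remains to take the infimum. For $\xi\in\mathbb R$,
$$a_\xi=\sin\theta-2y\,\frac{(x-\xi)\cos\theta+y\sin\theta}{(x-\xi)^2+y^2}.\tag{8}$$
So $a_\xi(0)$ and $a_\xi(L)$ are continuous in $\xi\in\partial\mathbb H$, and omitting two points does not change the infimum. ∎

## 4. Proof of Theorem 1

Let $f_{\gamma_t}$, $0\le t<T$, be the maximal solution. By Lemma 4, hypothesis (1) says that $E(\gamma_0)\le E_*$. The boundary data are fixed, so $d$, $E_*$ and the boundary term in (7) do not depend on $t$. By (2), $E(\gamma_t)$ is therefore nonincreasing.

If $E(\gamma_t)$ is constant, then (2) shows that the flow is stationary, and $L(\gamma_t)$ is constant.

Otherwise $E(\gamma_{t_0})<E_*$ for some $t_0<T$, and Theorem 2 gives
$$L(\gamma_t)\le8d+\frac{2560}{E_*-E(\gamma_{t_0})}\qquad(t_0\le t<T).$$
On $[0,t_0]$ the length is bounded by continuity.

In both cases $\sup_{t<T}L(\gamma_t)<\infty$, and the continuation criterion completes the proof. ∎

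## 5. Two consequences

**Schlierf's form of the threshold.** By (7) and (8), the condition $E(\gamma)\le E_*$ is equivalent to
$$W(\gamma)\le8\pi-4\pi\sup_{\xi\in\mathbb R}\left[\,y\,\frac{(x-\xi)\cos\theta+y\sin\theta}{(x-\xi)^2+y^2}\right]_0^L.$$
The right side is the constant $C^{\rm rot}_{\rm LY}$ of [S2]. So we also recover the equivalence of the two thresholds, which is proved there with Simon's monotonicity formula.

**Closed curves.** For a closed regular $C^2$ curve, $d=0$ and $E_*=16$. Theorem 2 becomes
$$E(\gamma)<16\quad\Longrightarrow\quad L(\gamma)\le\frac{2560}{16-E(\gamma)}.$$
This is an explicit form of the length bound that Müller and Spener [MS] obtained through an analysis of closed elasticae.
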